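\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \vphi {\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Unimodal value distribution of Laplace eigenfunctions from two test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a non-constant Laplace eigenfunction on a compact, connected Riemannian manifold. Klartag proved that when the volume is weighted by $|\nabla f|^2$, the values of $f$ have a continuous, strictly unimodal density that peaks at zero. We give a short proof, which consists of substituting two test functions into Green's formula. The first produces the density, and the second shows that it has no jumps. The proof involves no integration over level sets, no unique continuation and no local coordinates. The same test functions work for weighted manifolds and for Dirichlet or Neumann boundary conditions, and the first of them also yields the monotonicity formula for solid spherical harmonics.
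\end{abstract}

\section{Introduction}

Let $M$ be a compact, connected Riemannian manifold without boundary, with volume measure $\sigma$, and let $f: M \rightarrow \RR$ be a non-constant solution of $\Delta f = -\lambda f$. A non-zero, finite measure $\mu$ on $M$ is pushed forward by $f$ to a measure $f_* \mu$ on the real line. The {\it value distribution density} of $f$ under $\mu$ is the density of the probability measure $f_* \mu / \mu(M)$.

\medskip For $\mu = \sigma$, Berry's conjecture \cite{berry} predicts a nearly Gaussian density at high frequencies when the geodesic flow is chaotic. In general, however, the density need not have a peak at zero. For instance, the height function on $S^2$ is distributed uniformly in $[-1,1]$. If the area on $S^2$ is weighted by $|\nabla f|^2 = 1 - f^2$, then the density becomes $3(1-t^2)/4$, and a peak appears. The main result of Klartag \cite[Theorem 1.1]{K} says that this weight always has this effect.

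\begin{theorem}[Klartag] With $M$ and $f$ as above, let $d \mu = |\nabla f|^2 d \sigma$. Then $f$ has a value distribution density under $\mu$ which is continuous on $\RR$, positive in $(\inf f, \sup f)$ and zero elsewhere. This density increases strictly on $[\inf f, 0]$ and decreases strictly on $[0, \sup f]$.
\label{thm_main}
\end{theorem}

The proof in \cite{K} identifies the density with a multiple of $\int_{\{ f = t \}} |\nabla f|$ by the coarea formula, and compares two regular levels by the divergence theorem. Critical levels are reached through Sard's lemma and the continuity of this surface integral in $t$. Most of the work goes into the continuity. It rests on a first variation formula for weighted area and on a uniform bound for the areas of all level sets, which in turn relies on Aronszajn's unique continuation theorem \cite{aron}.

\medskip In this note we prove Theorem \ref{thm_main} using only Green's formula
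\begin{equation} \lambda \int_M w f \, d \sigma = \int_M \langle \nabla w, \nabla f \rangle \, d \sigma \qquad \qquad (w \in C^1(M)) \label{eq_green} \end{equation}
and basic integration theory. We apply (\ref{eq_green}) to
$$ w = \int_{-\infty}^f \vphi(t) \, dt \qquad \text{and} \qquad w = f e^{-m |\nabla f|^2}. $$
The first choice shows that $f_* \mu$ has the density
\begin{equation} \psi(t) = \lambda \int_{\{ f > t \}} f \, d \sigma, \label{eq_psi} \end{equation}
whose unimodality is visible from the formula. The second shows, as $m \rightarrow \infty$, that $f \, d\sigma$ is absolutely continuous with respect to $\mu$. A jump of $\psi$ would therefore give an atom of $f_* \mu$, and a measure with a density has no atoms. The complete proof is in Section \ref{sec2}.

\medskip Both steps have precedents. Sogge and Zelditch \cite{SZ} equate $\lambda \int_{\{ f \geq t \}} f$ with $\int_{\{ f = t \}} |\nabla f|$, by an argument that uses the Gauss--Green theorem for rough domains and bounds on singular sets. Our first test function is the usual one in Stein's method. See Ledoux, Nourdin and Peccati \cite[Proposition 5.1]{LNP} for its use with eigenfunctions, and Meckes \cite{meckes} and Nourdin and Viens \cite{NV} for related results. In that language, Proposition \ref{prop_density} below says that $f_* \mu$ is, after normalization, the {\it zero-bias transform} of $f_* \sigma$. The density and the unimodality of this transform are due to Goldstein and Reinert \cite[Lemma 2.1]{GR}; see also D\"obler \cite{dobler}. A zero-bias density may have jumps, so these results leave the continuity to be proved.

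\medskip The conclusion of the second step is also known. It is usually obtained in local coordinates, from the implicit function theorem as in Colding and Minicozzi \cite[Lemma 1.1]{CM}, or from the vanishing of weak derivatives on level sets \cite[Lemma 7.7]{GT}. The idea of testing an equation against a function of the gradient comes from the theory of the $p$-Laplacian, see Damascelli and Sciunzi \cite{DS} and Lou \cite{lou}. Our contribution is to observe that these two substitutions into the single identity (\ref{eq_green}) give all of Theorem \ref{thm_main}, with no separate study of the level sets. None of the results just cited is used in the proof.

\medskip In Section \ref{sec3} we treat weights and boundary conditions, recovering \cite[Theorems 1.2 and 4.1]{K}. In Section \ref{sec4} we derive the monotonicity formula \cite[Theorem 1.3]{K}.

\medskip Manifolds, metrics and eigenfunctions are $C^{\infty}$-smooth throughout. The Hessian of $f$ is denoted by $\nabla^2 f$, and its operator norm at a point by $\| \nabla^2 f \|$. Integrals over hypersurfaces in an $n$-dimensional manifold refer to the $(n-1)$-dimensional Hausdorff measure.

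\section{Eigenfunctions on closed manifolds}
\label{sec2}

Let $M, f$ and $\mu$ be as in Theorem \ref{thm_main}. Taking $w = f$ in (\ref{eq_green}) gives $\lambda > 0$. Taking $w = 1$ gives $\int_M f \, d \sigma = 0$, so that $\inf f < 0 < \sup f$. Hence the bounded function $\psi$ defined in (\ref{eq_psi}) vanishes outside $[\inf f, \sup f]$.

\begin{proposition} The measure $f_* \mu$ has density $\psi$. \label{prop_density}
\end{proposition}

\begin{proof} Let $\vphi: \RR \rightarrow \RR$ be continuous and compactly supported, and set $w = \int_{-\infty}^f \vphi(t) dt$. Then $\nabla w = \vphi(f) \nabla f$. By (\ref{eq_green}) and Fubini's theorem,
$$ \int_M \vphi(f) \, d \mu = \lambda \int_M f \left( \int_{-\infty}^f \vphi(t) \, dt \right) d \sigma = \int_{\RR} \vphi(t) \psi(t) \, dt. \qedhere $$
\end{proof}

\begin{lemma} If $A \subseteq M$ is a Borel set with $\mu(A) = 0$, then $f = 0$ at $\sigma$-almost every point of $A$. \label{lem_null}
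\end{lemma}

\begin{proof} Since $\nabla f = 0$ almost everywhere in $A$, it suffices to show that $\int_{\{ \nabla f = 0 \}} f^2 d \sigma = 0$. For $m \geq 1$, apply (\ref{eq_green}) to $w = f e^{-m |\nabla f|^2}$. With $C = 1 + 2 \max_M \left( |f| \, \| \nabla^2 f \| \right)$ we get
\begin{align*}
\lambda \int_{\{ \nabla f = 0 \}} f^2 \, d \sigma \leq \lambda \int_M w f \, d \sigma
& = \int_M \left[ |\nabla f|^2 - 2 m f \, \nabla^2 f(\nabla f, \nabla f) \right] e^{-m |\nabla f|^2} d \sigma \\
& \leq C \int_M m |\nabla f|^2 e^{-m |\nabla f|^2} d \sigma.
\end{align*}
The last integrand lies in $[0,1]$, and it tends to zero at every point as $m \rightarrow \infty$. By bounded convergence, so does the integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}] By Proposition \ref{prop_density}, the value distribution density is $\psi / \mu(M)$. For $s < t$,
\begin{equation} \psi(s) - \psi(t) = \lambda \int_{\{ s < f \leq t \}} f \, d \sigma. \label{eq_diff} \end{equation}
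Thus $\psi$ is right-continuous, and its left limit at $t$ is $\psi(t) + \lambda \int_{\{ f = t \}} f \, d \sigma$. Since $f_* \mu$ has a density, $\mu(\{ f = t \}) = 0$. By Lemma \ref{lem_null} the last integral vanishes, so $\psi$ is continuous.

\medskip If $\inf f \leq s < t \leq \sup f$, then the open set $\{ s < f < t \}$ is non-empty by connectedness, so it has positive volume. Therefore (\ref{eq_diff}) is positive when $s \geq 0$ and negative when $t \leq 0$. This is the strict monotonicity. By continuity $\psi$ vanishes at $\inf f$ and at $\sup f$, and hence it is positive exactly between them.
\end{proof}

\begin{remark} {\rm The interpretation of $\psi$ as a weighted area of level sets is not needed above, but it can be recovered at every level, critical or not. Fix a smooth, non-decreasing function $\eta$ that equals $0$ on $(-\infty, 1]$ and $1$ on $[2, \infty)$, and set $\theta_m = \eta(m |\nabla f|^2)$. The field $\theta_m \nabla f$ is compactly supported in $\{ \nabla f \neq 0 \}$, where $\{ f > t \}$ has a smooth boundary. The divergence theorem gives
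$$ \int_{\{ f = t \}} \theta_m |\nabla f| = \int_{\{ f > t \}} \left[ \lambda f \theta_m - 2 m \, \eta'(m |\nabla f|^2) \, \nabla^2 f(\nabla f, \nabla f) \right] d \sigma. $$
As $m \rightarrow \infty$, the second term in the brackets tends to zero pointwise and boundedly, while $f \theta_m \rightarrow f$ almost everywhere by Lemma \ref{lem_null}. With monotone convergence on the left, we obtain the Sogge--Zelditch identity $\int_{\{ f = t \}} |\nabla f| = \psi(t)$ for all $t \in \RR$. In particular this surface integral is continuous in $t$, which is \cite[Lemma 3.2]{K}.}
\end{remark}

\section{Weights and boundary conditions}
\label{sec3}

Now let $M$ be a compact, connected Riemannian manifold with a smooth, possibly empty, boundary $\partial M \subseteq M$. Let $\rho: M \rightarrow (0, \infty)$ be smooth. In this section $\sigma$ is the measure with density $\rho$ with respect to the Riemannian volume, and $L u = \Delta u + \langle \nabla \log \rho, \nabla u \rangle$.

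\begin{theorem}[Klartag] Let $f: M \rightarrow \RR$ be non-constant and smooth up to the boundary, with $L f = -\lambda f$. Assume that either $f$ or its normal derivative vanishes identically on $\partial M$. Then the value distribution density of $f$ under $d \mu = |\nabla f|^2 d \sigma$ increases strictly on $[\inf f, 0]$ and decreases strictly on $[0, \sup f]$. It is continuous, except possibly at the origin in the Dirichlet case.
\end{theorem}

\begin{proof} Formula (\ref{eq_green}) holds for all $w \in C^1(M)$ in the closed and Neumann cases. In the Dirichlet case it holds whenever $w$ vanishes on $\partial M$. So in every case we may use the test functions
$$ f, \qquad \quad f e^{-m |\nabla f|^2}, \qquad \quad \int_0^f \vphi(t) \, dt, $$
which vanish wherever $f$ does. The first gives $\lambda > 0$, and the second gives Lemma \ref{lem_null} with the same proof. The third shows, by Fubini's theorem, that $f_* \mu$ has the density
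$$ \psi(t) = \lambda \int_{\{ f > t \}} |f| \, d \sigma \quad (t > 0), \qquad \qquad \psi(t) = \lambda \int_{\{ f < t \}} |f| \, d \sigma \quad (t < 0). $$
The proof of Theorem \ref{thm_main} now gives continuity on each open half-line, and strict monotonicity on $[\inf f, 0)$ and on $(0, \sup f]$. Define $\psi(0)$ to be the larger of the two one-sided limits at zero. Then strict monotonicity holds on the closed intervals. The two limits differ by $\lambda \int_M f \, d \sigma$, which vanishes in the closed and Neumann cases, as we see by taking $w = 1$.
\end{proof}

\section{Solid spherical harmonics}
\label{sec4}

Let $P$ be a harmonic, homogeneous polynomial of degree $k \geq 1$ in $\RR^n$, let $B_r$ be the open ball of radius $r$ centered at the origin, and set
$$ A(t,r) = \int_{\{ P = t \} \cap B_r} |\nabla P|. $$
We follow Emanuel Milman's suggestion, recorded in the last remark of \cite{K}, to exploit the fact that the normal derivative of $P$ on the unit sphere equals $k P$. Since the statement concerns surface integrals, here we do use the coarea formula \cite[Theorem 3.1]{federer}, in the form
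\begin{equation} \int_{B_1} \vphi(P) |\nabla P|^2 = \int_{\RR} \vphi(t) A(t,1) \, dt \qquad \qquad (\vphi \text{ bounded and Borel}). \label{eq_coarea} \end{equation}

\begin{theorem}[Klartag] For every $t \in \RR$, the ratio $A(t,r) / r^{n+k-2}$ is non-decreasing in $r > 0$.
\end{theorem}

\begin{proof} By homogeneity,
\begin{equation} A(t,r) / r^{n+k-2} = A(t / r^k, 1). \label{eq_scale} \end{equation}
This settles the case $t = 0$. Replacing $P$ by $-P$ if necessary, it remains to show that $A(t,1)$ is non-increasing in $t > 0$. We claim that in fact
\begin{equation} A(t,1) = k \int_{S^{n-1} \cap \{ P > t \}} P \qquad \qquad (t > 0). \label{eq_sphere} \end{equation}
Let $\vphi$ be continuous with compact support in $(0, \infty)$. Green's formula in the ball, with $w = \int_0^P \vphi(t) dt$, gives
$$ \int_{B_1} \vphi(P) |\nabla P|^2 = k \int_{S^{n-1}} w P = \int_0^{\infty} \vphi(t) \left( k \int_{S^{n-1} \cap \{ P > t \}} P \right) dt. $$
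Comparing with (\ref{eq_coarea}), we obtain (\ref{eq_sphere}) for almost every $t > 0$. The right-hand side of (\ref{eq_sphere}) is right-continuous in $t$. So is the left-hand side, because it equals $t^{(n+k-2)/k} A(1, t^{-1/k})$ by (\ref{eq_scale}), and $r \mapsto A(1,r)$ is left-continuous by monotone convergence. Hence (\ref{eq_sphere}) holds for all $t > 0$.
\end{proof}

\end{document}
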